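\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\rem}[1]{\vskip 6pt\noindent{\bf Remark#1.} }

\title{Algebraicity of diffraction by a wedge\\ on an arbitrary periodic planar lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffraction by a wedge is studied on an arbitrary doubly periodic lattice with finite-range interactions. The faces of the wedge are mirror lines of the lattice; the unit cell, the stencil and the genus of the dispersion curve are unrestricted. The Sommerfeld transformant is proved to be algebraic, and so is the field: at each node it is an algebraic function of the frequency, the incident wave and the couplings. The underlying theorem is that a rational non-integer Aharonov--Bohm flux makes the Green's function of every such lattice algebraic. It yields the limiting absorption principle, and it proves a conjecture of Bousquet-M\'elou and Wallner on walks avoiding a quadrant.
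\end{abstract}

\section*{NOTATIONS}
\begin{tabular}{cp{0.76\textwidth}}
$H$, $E$ & periodic lattice operator and spectral parameter\\
$L$, $L(x,y)$ & periodic operator (usually $H-E$) and its symbol\\
$\hat u$ & transform of a field $u$, see (\ref{eq:tr})\\
$\chi$, $\Omega$ & indicator of $n\ge1$, and the multiplier $\chi+\omega(1-\chi)$\\
$L_\omega$, $H_\omega$ & operators with flux $\omega$, see (\ref{eq:flux})\\
$W$, $\cG$, $N$ & wedge, its reflection group, number of sheets\\
$G$, $G_\omega$, $G_W$ & Green's functions of $H$, of $H_\omega$ and of the wedge\\
$\K$ & algebraically closed subfield of $\C$ containing the data\\
$f_1$, $f_2$, $\cV$ & unknowns and solution space of the functional problem\\
$P_j$, $\Pi$ & projectors, see Proposition~\ref{p:proj}\\
$\gR$, $\gR_N$ & dispersion surface and its $N$-sheet covering\\
$A$, $\gamma_\pm$ & Sommerfeld transformant and integration contours
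\end{tabular}

\section{Introduction}

Shanin and Korolkov \cite{SK} solved the problem of diffraction by a Dirichlet right angle on the square lattice with the five-point stencil. Following \cite{SK0}, they passed to a lattice with three sheets and wrote the field as a Sommerfeld integral over the dispersion curve, which is a torus. Their main result is an algebraic formula for the transformant, built from a point of order three on this torus. They left the far field and the low-frequency limit open.

Higher-order schemes, finite element meshes and crystals with several atoms in a cell have dispersion curves of higher genus, which may be singular or reducible. Their edge problems lead to matrix Wiener--Hopf equations of large size. We show that algebraicity holds for all these lattices, and that it extends from the transformant to the field itself.

The central statement is Theorem~\ref{t:flux}. The Green's function of a perfect lattice is in general transcendental; for the square lattice it is expressed through complete elliptic integrals. Multiply the bonds crossing a half-line by $\omega^{\pm1}$, where $\omega\ne1$ is a root of unity. Then every value of the Green's function becomes algebraic, and so does its generating function over every rational sector. Wedge problems follow by reflection.

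Half-plane problems have been solved on particular lattices by scalar factorization, see \cite{Sharma,KAK}. The closest results come from the enumeration of walks. Bousquet-M\'elou and Schaeffer \cite{BMS} proved algebraicity on the slit plane. Budd \cite{Budd} counted simple walks by winding angle and found algebraicity at rational angles, and Elvey Price \cite{EP1} treated the winding of Kreweras-type walks. Bousquet-M\'elou \cite{BM} and Bousquet-M\'elou and Wallner \cite{BMW} showed, for three step sets, that the series of walks avoiding a quadrant is an explicit holonomic series plus an algebraic one. The same is conjectured in \cite{BMW} for all seven Weyl step sets. The nature of these series in the space variables is determined in \cite{EP2}; as far as we know, the full conjecture has remained open. In all these works the dispersion equation is quadratic in one variable.

Two ideas are borrowed. The splitting by characters of the covering group is used in \cite{SK}. The reduction of a commutative matrix factorization to a scalar problem on a Riemann surface is classical \cite{Zv,AS}, and a jump matrix similar to ours occurs in the study of entanglement in spin chains \cite{IJK}. What is new is the algebraicity theorem for arbitrary lattices, in all variables jointly, together with its consequences.

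The plan of the paper is the following.

In {\bf Section~\ref{s:form}} the flux problem and the wedge problem are formulated, and the two main theorems are stated.

In {\bf Section~\ref{s:som}} the flux problem is reduced to a functional problem, whose solutions are meromorphic on a finite covering of the dispersion curve.

In {\bf Section~\ref{s:alg}} the main theorems are proved. The solutions of the functional problem form a finite-dimensional space with a basis defined over the field of the data, and the physical solution is singled out in it by linear equations.

In {\bf Section~\ref{s:real}} we pass to real frequencies, and {\bf Section~\ref{s:ex}} contains examples and the results on walks.

The {\bf Appendices} contain the proof of the radiation property and show that the flux has to be rational.

We do not treat faces that are not mirror lines. For the low-frequency limit we obtain the form of the expansion, but not its coefficients.

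\section{Diffraction problems on a periodic lattice}
\label{s:form}

\subsection{A lattice with a flux}

A field is a function $u:\Z^2\to\C^d$, where $d$ is the number of unknowns in a cell. A periodic operator of finite range is
\[
(Lu)(m,n)=\sum_{|j|,|l|\le r}L_{j,l}\,u(m+j,n+l),
\]
with arbitrary complex $d\times d$ matrices $L_{j,l}$. Put
\begin{equation}
\hat u(x,y)=\sum_{m,n}u(m,n)x^{-m}y^{-n},\qquad L(x,y)=\sum_{j,l}L_{j,l}x^jy^l.
\label{eq:tr}
\end{equation}
Then $\widehat{Lu}=L(x,y)\hat u$. The operator $L$ is invertible in $\ell^2$ iff $\det L(x,y)\ne0$ for $|x|=|y|=1$. The inverse of a bounded invertible operator of finite range has exponentially decaying entries, so all transforms of fields below are holomorphic near this torus.

Let $\chi$ be the indicator of the half-plane $n\ge1$. For $\omega\ne0$ put $\Omega=\chi+\omega(1-\chi)$. An operator $L_\omega$ {\em has flux} $\omega$ if, up to a change of finitely many entries of its matrix,
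\begin{equation}
(L_\omega u)(m,n)=
\begin{cases}
(Lu)(m,n),& m<0,\\
(\Omega^{-1}L\Omega u)(m,n),& m\ge0.
\end{cases}
\label{eq:flux}
\end{equation}
Thus the bonds crossing the cut $m\ge0$, $n=1/2$ are multiplied by $\omega^{\pm1}$, and the core of the defect is arbitrary. Multiplying the field by $\omega^{\pm1}$ between this cut and another ray moves the cut to that ray. Hence, after such a multiplication and a change of basis in $\Z^2$, any rational direction can play the role of the positive $m$-direction.

A {\em sector} is the set of points of $\Z^2$ between two rays of rational direction with a common vertex.

\begin{theorem}
\label{t:flux}
Let $\omega\ne1$ be a root of unity, and let $L$ and $L_\omega$ be invertible in $\ell^2$. Let $b$ be finitely supported and $u=L_\omega^{-1}b$. Let $\K\subset\C$ be an algebraically closed field containing the entries of $L$, $L_\omega$ and $b$. Then:

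a) All components of all values $u(m,n)$ belong to $\K$.

b) For every sector $C$, the transform of $1_Cu$ is algebraic over $\K(x,y)$.

c) Let the finitely many data be holomorphic algebraic functions of parameters $t$ in a domain where both operators are invertible. Then the values in a) are algebraic functions of $t$, and the transforms in b) are algebraic functions of $(t,x,y)$.
\end{theorem}

In particular, the Green's function $G_\omega=(H_\omega-E)^{-1}$ is algebraic in $E$ and in the couplings. No symmetry or genericity is assumed. The conclusion fails in general for $\omega=1$, and also when $\omega$ is not a root of unity (Appendix~2).

\subsection{A wedge and its branched lattice}

Let the unknowns of a periodic operator $H$ be attached to nodes placed periodically in the plane, and draw its off-diagonal entries as straight bonds. Suppose that $H$ is invariant under the reflections in two lines through a point $O$, and that $O$ is not an interior point of a bond. The reflections generate a group $\cG$ of order $2q$; the case of coinciding lines, $q=1$, is allowed. Let $W$ be an open wedge with vertex $O$ and faces on these lines. Its opening is
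\[
\pi N/q\le2\pi,\qquad \gcd(N,q)=1.
\]

Remove the node $O$, if there is one, and lift $H$ to an operator $H^{(N)}$ on the $N$-sheet covering of the plane branched at $O$. The reflections in the faces of $W$ generate an action of $\cG$ on the covering, with fundamental domain $W$. Call a function {\em odd} if $\sigma u=\sgn(\sigma)u$ for all $\sigma\in\cG$. The {\em Dirichlet operator} $H_W$ is the restriction of $H^{(N)}$ to odd functions. If no bond jumps over a face, this is just $H$ with the field set to zero outside $W$. For wider stencils it is the usual condition with antisymmetric ghost values.

Let $E$ be non-real if $H$ is Hermitian, and let $|E|$ be sufficiently large otherwise. Put $G=(H-E)^{-1}$ and $G_W=(H_W-E)^{-1}$.

An incident wave is a Bloch solution $\psi(m,n)=x_{\rm in}^my_{\rm in}^n\psi_0$ of $(H-E)\psi=0$. It decays along some rational ray from $O$. Let $\tilde\psi$ be equal to $\psi$ on one sheet bounded by two lifts of this ray, and to zero elsewhere. The geometrical optics field is $u_{\rm go}=\sum_\sigma\sgn(\sigma)\,\sigma\tilde\psi$. The {\em total field} is the odd solution of $(H^{(N)}-E)u=0$ with $u-u_{\rm go}\in\ell^2$. It exists and is unique because $(H^{(N)}-E)u_{\rm go}$ decays exponentially. The problem of \cite{SK} is the case of the square lattice with $q=2$, $N=3$.

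\begin{theorem}
\label{t:wedge}
Let $\K\subset\C$ be an algebraically closed field containing $E$ and the entries of $H$.

a) For nodes $z,z'\in W$,
\begin{equation}
G_W(z,z')=\frac1N\sum_{\sigma\in\cG}\sgn(\sigma)\,G(z,\sigma z')+G_{\rm dif}(z,z').
\label{eq:split}
\end{equation}
The values of $G_{\rm dif}$ belong to $\K$. For fixed $z'$, its transform over any sector of $W$ is algebraic over $\K(x,y)$.

b) If $\K$ also contains $x_{\rm in}$, $y_{\rm in}$ and the components of $\psi_0$, then the total field takes its values in $\K$.

c) These quantities are algebraic functions of the parameters, in the sense of Theorem~\ref{t:flux}~c).
\end{theorem}

\section{The Sommerfeld integral}
\label{s:som}

\subsection{The functional problem}

To cover plane waves, we allow a slightly more general source $b$. It is the sum of a finitely supported function and of a function $c(n)\xi^m$ supported in $m\ge0$ and in finitely many rows. Here $0<|\xi|<1$, and $\xi$ and the values of $b$ are in $\K$. Let $u=L_\omega^{-1}b$ and
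\[
f_1=Lu,\qquad f_2=L\Omega u.
\]
By (\ref{eq:flux}), there is $R\ge r$ such that both functions vanish outside the strip $-R<n\le R$, and
\begin{equation}
f_1=0\ \mbox{ for } m<-R,\qquad f_2=\Omega b\ \mbox{ for } m>R.
\label{eq:supp}
\end{equation}
Let $S$ be the space of $\C^d$-valued Laurent polynomials spanned by $y^{-R},\dots,y^{R-1}$. We regard the transforms of $f_1$ and $f_2$ as $S$-valued functions of $x$, and omit their hats.

Outside a finite set $\Sigma\subset\K\cup\{\infty\}$ of values of $x$, the equation $\det L(x,y)=0$ has a constant number of distinct non-zero roots $y_1,\dots,y_p$, of constant multiplicities. For $s\in S$, expand the rational function $L(x,y)^{-1}s(y)$ in partial fractions in $y$:
\[
L^{-1}s=s_0+s_1+\dots+s_p+s_\infty.
\]
Here $s_0$ is the principal part at $y=0$, $s_j$ is the principal part at $y_j$, and $s_\infty$ is the polynomial part. Define $P_js=Ls_j$ for $j\in\{0,1,\dots,p,\infty\}$.

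\begin{proposition}
\label{p:proj}
The $P_j$ map $S$ into $S$, their sum is the identity, $P_j^2=P_j$, and $P_iP_j=0$ for $i\ne j$. The entries of $P_0$ and $P_\infty$ lie in $\K(x)$. The entries of $P_j$, $1\le j\le p$, lie in $\K(x,y_j)$, with the same expression for conjugate roots. For $|x|=1$, the operator $L\chi L^{-1}$ acts on $S$ as
\[
\Pi=P_0+\sum_{|y_j|<1}P_j,
\]
and $\Pi$ is holomorphic near the unit circle.
\end{proposition}

\pf For $j\ne\infty$ we have $Ls_j=s-L(L^{-1}s-s_j)$, and the bracket is regular at the pole of $s_j$. Hence $Ls_j$ is a Laurent polynomial with no power below $y^{-R}$. Since $s_j=O(1/y)$ at infinity, it has no power above $y^{r-1}$. So $P_js\in S$, and $P_\infty s\in S$ by subtraction. The relations between the $P_j$ follow from the uniqueness of partial fractions. A principal part at $y_j$ is computed by rational operations over $\K(x,y_j)$.

Finally, $\chi$ keeps the negative powers in the Laurent expansion on $|y|=1$. These are the principal parts inside that circle. Their sum is a Cauchy integral over $|y|=1$, which is holomorphic in $x$. $\square$

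\vskip 6pt
Enlarge $\Sigma$ by $0$, $\infty$, $\xi$ and the poles of the $P_j$. By (\ref{eq:supp}) and the identity $f_2=L\Omega L^{-1}f_1$, the pair $(f_1,f_2)$ solves the following problem.

\vskip 6pt
\noindent{\bf Functional problem.}
{\em Find $S$-valued functions $f_1(x)$, $f_2(x)$ such that:

a) $f_1$ is holomorphic in $|x|\ge1$, except for a pole of order at most $R$ at infinity;

b) $f_2$ is holomorphic in $|x|\le1$, except for a pole of order at most $R$ at zero and at most a simple pole at $\xi$;

c) on the unit circle,}
\begin{equation}
f_2=\bigl(\Pi+\omega(1-\Pi)\bigr)f_1.
\label{eq:jump}
\end{equation}

Let $\cV$ be the vector space of its solutions. Every solution defines an exponentially decaying field $v=L^{-1}f_1$, and the field $u$ is one of these.

\subsection{Riemann surfaces $\gR$ and $\gR_N$}

Let $\gR$ be the compact Riemann surface, possibly disconnected, of the roots $y_j(x)$. By Proposition~\ref{p:proj}, the matrices $P_1,\dots,P_p$ are the branches of one meromorphic matrix function $P$ on $\gR$.

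Fix a small $\varepsilon>0$ and cover $\gR$ by the open sets
\[
\gR^{\rm out}=\{|x|>1-\varepsilon\},\qquad \gR^{\rm in}=\{|x|<1+\varepsilon\}.
\]
On their intersection $|y|\ne1$. So the intersection splits into two disjoint open parts, with $|y|<1$ and $|y|>1$. Denote by $\gamma_+$ and $\gamma_-$ the preimages of the counterclockwise unit circle in these two parts.

Let $\omega^N=1$. Take copies $\gR^{\rm out}_i$, $\gR^{\rm in}_i$, $i\in\Z/N\Z$. Glue $\gR^{\rm out}_i$ to $\gR^{\rm in}_i$ where $|y|<1$, and to $\gR^{\rm in}_{i-1}$ where $|y|>1$. The result is a compact unbranched $N$-sheet covering $\gR_N$ of $\gR$.

\begin{theorem}
\label{t:som}
Let $(f_1,f_2)\in\cV$. The Sommerfeld transformant
\[
A=\omega^iPf_1\ \mbox{ on }\gR^{\rm out}_i,\qquad A=\omega^iPf_2\ \mbox{ on }\gR^{\rm in}_i
\]
is meromorphic on $\gR_N$. The functions $P_0f_1$ and $P_\infty f_1$ are rational. The poles of all three functions lie over $\Sigma$, with orders bounded independently of the solution. In particular, $A$, $f_1$ and $f_2$ are algebraic functions of $x$.
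\end{theorem}

\pf By (\ref{eq:jump}), $f_1$ and $f_2$ continue holomorphically to the annulus $1-\varepsilon<|x|<1+\varepsilon$. Apply $P_j$ to (\ref{eq:jump}):
\[
P_jf_2=P_jf_1\ \mbox{ if }|y_j|<1,\qquad P_jf_2=\omega P_jf_1\ \mbox{ if }|y_j|>1.
\]
So the two definitions of $A$ agree on the glued parts. Likewise $P_0f_2=P_0f_1$ and $P_\infty f_2=\omega P_\infty f_1$, so $P_0f_1$ and $P_\infty f_1$ are meromorphic on the whole sphere. Poles can come only from the $P_j$ and from conditions a), b). Finally, $f_1$ is the sum of $P_0f_1$, $P_\infty f_1$ and the values of $A$ at the points of $\gR^{\rm out}_0$ over $x$; the same argument applies to $f_2$. $\square$

\rem{} Invert the transform $\hat v=L^{-1}f_1$, taking residues in $y$. For large $\pm n$ this gives the Sommerfeld integral
\begin{equation}
v(m,n)=\pm\frac1{2\pi i}\int_{\gamma_\pm}x^{m-1}\,
\mathop{\rm Res}_{y=y_j}\bigl(y^{n-1}L^{-1}A\bigr)\,dx.
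\label{eq:som}
\end{equation}
The contours are taken in $\gR^{\rm out}_0$, and are shifted slightly if the unit circle meets $\Sigma$. At a simple root the integrand is a Bloch wave. Each component of $A$ is an $N$-th root of a meromorphic function on $\gR$. For the five-point stencil and $N=3$, this accounts for the cubic radicals of \cite{SK}.

\section{Algebraicity of the field}
\label{s:alg}

\subsection{A basis of the solution space}

Theorem~\ref{t:som} says nothing about the dependence on $E$ or on the couplings. To control it, we show that the functional problem is defined over $\K$.

We use the following classical fact \cite[\S4.6]{Sz}. A finite covering $X$ of the Riemann sphere, branched only over points of $\K\cup\{\infty\}$, is obtained by extension of scalars from a covering defined over $\K$, and so are its deck transformations. Write $\K(X)$ for the function field of that covering. Its elements are algebraic over $\K(x)$. The points of $X$ over $\K\cup\{\infty\}$ are defined over $\K$, and the Riemann--Roch space of a divisor supported at such points has a basis in $\K(X)$.

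\begin{proposition}
\label{p:basis}
The space $\cV$ is finite-dimensional. It has a basis consisting of pairs whose components are algebraic over $\K(x)$.
\end{proposition}

\pf Let $X$ be a connected finite Galois covering of the $x$-sphere that dominates all components of $\gR_N$ and is branched only over $\Sigma$. Fix a point of $X$ over some $x_*\notin\Sigma$ with $|x_*|=1$. This identifies meromorphic functions on $X$ with germs at $x_*$.

By Theorem~\ref{t:som}, the components of all $(f_1,f_2)\in\cV$ lie in one Riemann--Roch space $\mathcal Z$. Its divisor can be taken to be supported over $\Sigma$ and invariant under the deck group. Hence $\dim\cV<\infty$. Moreover, $\mathcal Z=\mathcal Z_\K\otimes_\K\C$, where $\mathcal Z_\K=\mathcal Z\cap\K(X)$.

It remains to see that $\cV$ is cut out by linear conditions defined over $\K$. Let $X_1$ be the component of the preimage of $|x|>1-\varepsilon$ that contains the base point. A function from $\mathcal Z$ is single-valued in $|x|>1-\varepsilon$ iff it is invariant under the deck transformations preserving $X_1$. Given this, condition a) consists of bounds on the orders of poles at finitely many points of $X_1$ over $\Sigma$. These conditions are defined over $\K$. Condition b) is treated in the same way, using $|x|<1+\varepsilon$. Condition c) is equivalent to the identity (\ref{eq:jump}) for the germs at $x_*$, and this is a linear equation with coefficients in $\K(X)$. $\square$

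\subsection{Recovering the field by residues}

The next step is the only one that needs $\omega\ne1$. We shall use the fact that the Laurent coefficients, at a point of $\K\cup\{\infty\}$, of a function algebraic over $\K(x)$ lie in $\K$. This holds because the field of Puiseux series over $\K$ is algebraically closed.

\begin{proposition}
\label{p:rows}
Let $(f_1,f_2)\in\cV$ be algebraic over $\K(x)$, and let $v=L^{-1}f_1$. Then $v$ takes its values in $\K^d$. For each $n$, the series $\sum_{m\ge0}v(m,n)x^{-m}$ and $\sum_{m<0}v(m,n)x^{-m}$ are algebraic over $\K(x)$.
\end{proposition}

\pf Relation (\ref{eq:jump}) can be solved for $\Pi f_1$ and $(1-\Pi)f_1$. Since $\Pi=L\chi L^{-1}$, we get
\[
\widehat{\chi v}=L^{-1}\,\frac{f_2-\omega f_1}{1-\omega},\qquad
\widehat{(1-\chi)v}=L^{-1}\,\frac{f_1-f_2}{1-\omega}.
\]
The first function is holomorphic in $|y|\ge1$, and the second in $|y|\le1$. Expand them at $y=\infty$ and at $y=0$, respectively. The coefficients of both expansions of $L(x,y)^{-1}$ lie in $\K(x)$. Therefore each row has the transform
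\[
\sum_mv(m,n)x^{-m}=U_n(x)f_1(x)+V_n(x)f_2(x),
\]
where $U_n$ and $V_n$ are matrices over $\K(x)$.

Take a circle close to $|x|=1$ that avoids their poles. The function $U_nf_1$ is meromorphic outside this circle; let $\rho_1$ be the sum of its principal parts there, including the one at infinity. The function $V_nf_2$ is meromorphic inside; let $\rho_2$ be the sum of its principal parts. Both $\rho_1$ and $\rho_2$ are defined over $\K$. The row transform is the sum of
\[
U_nf_1-\rho_1+\rho_2\qquad\mbox{and}\qquad V_nf_2-\rho_2+\rho_1,
\]
which are holomorphic outside and inside the circle, respectively. So they are the two half-row series, up to a constant. That constant is the value of the second function at $x=0$, and it lies in $\K^d$. Hence both series are algebraic over $\K(x)$, and their coefficients lie in $\K^d$. $\square$

\subsection{Proof of Theorem~\ref{t:flux}}

a) We prove this for the more general sources of Section~\ref{s:som}. Let $v_1,\dots,v_s$ be the fields given by the basis of Proposition~\ref{p:basis}. They belong to $\ell^2$ and take values in $\K^d$. We have $u=\sum c_iv_i$ with $c_i\in\C$.

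Choose a $\K$-linear map $\lambda:\C\to\K$ with $\lambda(1)=1$. Each equation of the system $L_\omega u=b$ is a finite linear relation with coefficients in $\K$. Applying $\lambda$ to it gives
\[
L_\omega\sum\lambda(c_i)v_i=b.
\]
The solution in $\ell^2$ is unique, so $u=\sum\lambda(c_i)v_i$. Thus the pair $(f_1,f_2)$ corresponding to $u$ is algebraic over $\K(x)$, and Proposition~\ref{p:rows} applies to $u$.

b) By Proposition~\ref{p:rows}, the restriction of $u$ to any horizontal half-line has an algebraic transform. The same is true of any lattice half-line $\{z_0+je:\,j\ge0\}$ with $e$ primitive. Indeed, one can move the cut and change the basis to make $e$ horizontal. The source remains finitely supported, and the factor introduced by moving the cut is eventually constant along the half-line.

For a sector $C$ write
\[
L(1_Cu)=1_C\,Lu+\sum_{w=(j,l)}L_w\,\bigl(1_C(\cdot+w)-1_C\bigr)\,u(\cdot+w).
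\]
The function $Lu=f_1$ is supported on finitely many horizontal half-lines. Each difference $1_C(\cdot+w)-1_C$ is a finite integer combination of indicators of points and lattice half-lines. So the right-hand side has a transform algebraic over $\K(x,y)$. Multiplying by $L(x,y)^{-1}$ proves b).

c) Let $k$ be a countable field over which the data, as algebraic functions of $t$, are defined. For almost every $t$ the coordinates of $t$ are algebraically independent over $k$. For such $t$, take $\K$ to be the algebraic closure of $k(t)$. By b), each component $F$ of the transform satisfies $Q(t,x,y,F)=0$ for some non-zero polynomial $Q$ over $k$, which may depend on $t$.

There are only countably many such polynomials, so one of them serves a set of $t$ of positive measure. Since $F$ is holomorphic in $t$, it serves all $t$. The same argument applies to the values $u(m,n)$. $\square$

\subsection{Proof of Theorem~\ref{t:wedge}}

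Decompose functions on the covering by the characters of its deck group. On the component labelled by $\omega$, $\omega^N=1$, the operator $H^{(N)}$ becomes an operator $H_\omega$ with flux $\omega$. The removal of the node $O$ is a change of finitely many entries: one decouples this node. For $\omega=1$ we get $H$ with the node $O$ removed.

a) By the method of images,
\begin{equation}
G_W(z,z')=\frac1N\sum_{\omega^N=1}\ \sum_{\sigma\in\cG}\sgn(\sigma)\,\omega^{j}\,G_\omega(z,\sigma z'),
\label{eq:img}
\end{equation}
where the integer $j$ depends only on the sheets containing $z$ and $\sigma z'$. The terms with $\omega\ne1$ are covered by Theorem~\ref{t:flux}; their sum is $G_{\rm dif}$.

In the term with $\omega=1$ the source is odd. Its field in the perfect lattice is odd too, and so vanishes at $O$. Hence the removal of $O$ has no effect, and this term is the first term of (\ref{eq:split}).

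b) The total field is $\sum_\sigma\sgn(\sigma)\,\sigma U$, where
\[
U=\tilde\psi-(H^{(N)}-E)^{-1}(H^{(N)}-E)\tilde\psi.
\]
Each character component of $\tilde\psi$ equals $\psi/N$ on the chosen sheet. Choose the basis of $\Z^2$ so that the ray bounding this sheet has the positive $m$-direction.

For $\omega\ne1$, the source $(H_\omega-E)\psi$ is a finitely supported function plus a decaying geometric progression along the cut. This is the form allowed in Section~\ref{s:som}. By the proof of Theorem~\ref{t:flux}~a), this component of $U$ takes its values in $\K$.

For $\omega=1$, the odd sum $N^{-1}\sum_\sigma\sgn(\sigma)\,\sigma\psi$ vanishes at $O$ and already solves the equation. It is therefore the whole contribution of this component.

c) The proof of Theorem~\ref{t:flux}~c) applies without change. $\square$

\section{Real frequencies}
\label{s:real}

\begin{theorem}
\label{t:real}
Let $H$ and $H_\omega$ be Hermitian, where $\omega\ne1$ is a root of unity.

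a) Each entry of $G_\omega$ and of $G_W$ continues analytically from ${\rm Im}\,E>0$ through all real points except finitely many. The operators $H_\omega$ and $H_W$ have no singular continuous spectrum.

b) Let $b$ be finitely supported. For all real $E_0$ outside a finite set, there is a family of sources $h(E)$, holomorphic near $E_0$, supported in the strip $-R<n\le R$ and decaying faster than any power of $|m|$, such that
\[
(H_\omega-E)^{-1}b=(H-E)^{-1}h(E)\quad\mbox{in the half-plane } n\ge1
\]
for $E$ near $E_0$ with ${\rm Im}\,E>0$. The transform of $h$ is $\kappa f_1+(1-\kappa)f_2$, with a smooth scalar function $\kappa$ on the unit circle.
\end{theorem}

\pf a) The entries of $G_\omega$ and $G_{\rm dif}$ are algebraic in $E$. The expansion of an entry of $G$ at $E=\infty$ is a diagonal of a rational series. By \cite{Lip}, it satisfies a linear differential equation with polynomial coefficients. In both cases there are only finitely many singular points. By Stone's formula, the spectral measure of each node is absolutely continuous outside a finite set.

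Part b) is proved in Appendix~1. $\square$

\rem{ 1} After moving the cut, part b) applies to any rational half-plane, and by (\ref{eq:img}) it applies to wedges. Thus, in every direction, the limiting field is the outgoing field of a rapidly decaying source in the perfect lattice.

This determines the directivity wherever the usual stationary phase formula for the perfect lattice is valid (see \cite{Martin} for the square lattice). In that formula, the source enters the amplitude of the Bloch wave $(x,y)$ through $\ell\,\hat h(x,y)$, where $\ell$ is a left null vector of $L(x,y)$. Since $\Pi f_1=\Pi f_2$, the function $L^{-1}(f_1-f_2)$ is regular in $|y|<1$, so $\ell f_1=\ell f_2$ at the roots with $|y|<1$. The amplitude is thus given by this common value, which is algebraic in the wavenumbers and the frequency.

\rem{ 2} In \cite{SK}, the wavenumbers $x_{\rm in}$, $y_{\rm in}$ are algebraic functions of the wavenumber parameter $K$ when the angle of incidence is fixed. By Theorem~\ref{t:wedge}, so is the total field at any node. It therefore has a limit as ${\rm Im}\,K\to+0$ for all but finitely many real $K$. Its low-frequency expansion is a convergent series in fractional powers of $K$, without logarithms. The same holds at every threshold of every lattice considered here.

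\section{Examples}
\label{s:ex}

\subsection{Winding of walks}

Let $H$ be the transition operator of a finite weighted set of steps. The entries of $(1-tH)^{-1}$ count walks by length. Applying Theorem~\ref{t:flux} with small $t$ gives the following extension of the algebraicity results of \cite{Budd,EP1}.

\begin{corollary}
Take any finite weighted set of steps in $\Z^2$, a point that lies on no step, and a ray from this point that misses $\Z^2$. Let $\nu$ be the signed number of crossings of the ray by a walk. For every root of unity $\omega\ne1$, the generating function of walks between two given nodes, counted with the weight $\omega^\nu t^{\rm length}$, is algebraic.
\end{corollary}

As an illustration, take simple walks that start and end at a corner of a face, and put the flux $\omega=-1$ in that face. Splitting into even and odd parts leads to a scalar factorization, which gives the series
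\[
\frac1{4t}\left(\sqrt{\frac{a_+}{a_-}}-\sqrt{\frac{a_-}{a_+}}\right)=1+4t^2+32t^4+320t^6+\dots,
\]
where $a_\pm$ are the small roots of $a_\pm+a_\pm^{-1}=t^{-1}\mp2$. This agrees with a direct count: among the $36$ and $400$ closed walks of lengths $4$ and $6$, exactly $2$ and $40$ wind once around the face. For $\omega=1$ the series is a complete elliptic integral.

\subsection{Walks avoiding a quadrant}

A {\em Weyl step set} is a set of steps in $\{-1,0,1\}^2$ that is invariant under a finite linear reflection group $\cG$ of $\Z^2$ having the positive quadrant as a chamber. The seven models of \cite{BMW} are the simple, diagonal, king and diabolo walks ($q=2$), the tandem and double tandem walks ($q=3$), and the Gouyou-Beauchamps walks ($q=4$).

Let $Q(x,y;t)$ count the walks from $(0,0)$ that stay in the quadrant $\{i\ge0,\,j\ge0\}$, by endpoint and length. Let $C(x,y;t)$ count those that stay in $\{i\ge0\mbox{ or }j\ge0\}$. The group $\cG$ acts on monomials through their exponents. Let $\sigma_0\in\cG$ be the element that maps the positive quadrant to the negative one.

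\begin{corollary}[conjectured in \cite{BMW}]
For every Weyl step set, the series
\[
xy\,C(x,y;t)-\frac1{2q-1}\sum_{\sigma\ne\sigma_0}\sgn(\sigma)\,\sigma\bigl(xy\,Q(x,y;t)\bigr)
\]
is algebraic over $\mathbb{Q}(x,y,t)$. This holds whether or not the jumps between $(-1,0)$ and $(0,-1)$ are allowed.
\end{corollary}

\pf Shift the coordinates by $(1,1)$, and choose a metric in which $\cG$ acts by isometries. The allowed nodes fill a wedge $W$ of opening $2\pi-\pi/q$, so $N=2q-1$. No step jumps over a face. Apply Theorem~\ref{t:wedge} with $z'=(1,1)$ and $E=1/t$.

The image sum in (\ref{eq:split}) is odd in $z$, and it vanishes on the mirrors. In the positive quadrant it counts the quadrant walks, by the reflection principle. The wedge contains all chambers except the one given by $\sigma_0$. Hence the displayed series is, up to a rational factor and the inversion of $x$ and $y$, the transform of $G_{\rm dif}$. This proves the claim when the jumps are allowed.

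Forbidding them changes $H_W$ by a matrix $V$ supported on the shifted nodes $(0,1)$ and $(1,0)$. The resolvent changes by $-G_WV(1+G_WV)^{-1}G_W$. Both nodes lie on mirrors, and the image sum vanishes when either of its arguments does. So this correction involves only $G_{\rm dif}$, and its transform is algebraic. $\square$

\rem{} If the source lies on a mirror inside $W$, the image sum vanishes and $G_W$ itself is algebraic. For Kreweras walks the quadrant is a wedge of opening $2\pi/3$, for Gessel walks its opening is $3\pi/4$, and in both cases the starting point lies on a mirror. Theorem~\ref{t:wedge} thus recovers the known algebraicity of these models (see \cite{BK} for the second). It also gives the algebraicity of Gessel walks avoiding a quadrant, where the opening is $5\pi/4$.

\section{Conclusion}

The diffraction problem for a wedge with mirror faces, on any periodic lattice, is solved by the following finite procedure.

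\begin{enumerate}
\item Pass to the $N$-sheet lattice and split the field by characters. The trivial character gives the image terms.
\item For each other character, build the covering $\gR_N$ of the dispersion curve. It is determined by the contour $\gamma_-$.
\item Find a basis of $\cV$ inside a Riemann--Roch space (Proposition~\ref{p:basis}).
\item Choose the combination satisfying $L_\omega u=b$. This is a finite linear system, made of the equations near the vertex and the residue at the incident pole.
\item Recover the field from the Sommerfeld integral (\ref{eq:som}), or at any given node by residues (Proposition~\ref{p:rows}).
\end{enumerate}

Steps 3--5 never leave the algebraic closure of the field of the data. This is why the diffracted field is algebraic even when the Green's function of the perfect lattice is not.

\section*{Appendix~1. Proof of Theorem~\ref{t:real} b)}

Let $u=(H_\omega-E)^{-1}b$ with ${\rm Im}\,E>0$. There is no pole at $\xi$ in this case. Since $\Pi f_1=\Pi f_2$, every source $h=\kappa f_1+(1-\kappa)f_2$ satisfies
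\[
\chi L^{-1}h=L^{-1}\Pi h=L^{-1}\Pi f_1=\chi u.
\]
It suffices to show that, for each $x_0$ on the unit circle, at least one of $f_1$, $f_2$ continues holomorphically to a neighbourhood of $(x_0,E_0)$. One then takes $\kappa$ from a smooth partition of unity.

\vskip 6pt
\noindent{\bf Exceptional frequencies.}
Carry out the construction of Proposition~\ref{p:proj} over the field $\C(E)$. It gives a squarefree polynomial $\Delta(x,E)$, with no factor depending on $E$ alone, with the following property: for all but finitely many $E$, the $y_j$ and $P_j$ are holomorphic at every $x\ne0$ where $\Delta\ne0$.

By Theorem~\ref{t:flux}, each component of $f_1$ and $f_2$ satisfies an irreducible equation $Q(x,E,f)=0$. Besides the finitely many values just mentioned, exclude the real $E_0$ at which one of the following happens:
\begin{itemize}
\item the number of distinct roots $x(E)$ of $\Delta$ drops;
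\item a non-constant root has $x'(E_0)=0$;
\item a root lies on the unit circle, but does not stay on it for all nearby real $E$;
\item the leading coefficient or the discriminant of some $Q$ vanishes identically in $x$.
\end{itemize}
Each of these sets is finite. For the third, note that it consists of projections of isolated points of a real algebraic set.

\vskip 6pt
\noindent{\bf Continuation in $x$.}
Take a small disc $U$ centred at $x_0$, and $E$ close to $E_0$ with ${\rm Im}\,E>0$. The disc contains at most one root of $\Delta$. If this root is constant, it lies on the unit circle. Otherwise $x(E)$ is conformal at $E_0$ and maps the real axis into the unit circle, so it stays strictly on one side of the circle. In all cases, one of the two open parts into which the circle divides $U$ is free of roots for all these $E$.

Suppose it is the inner part. This part is simply connected, so $\Pi$ continues to it holomorphically. The formula
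\[
f_1=\bigl(\Pi+\omega^{-1}(1-\Pi)\bigr)f_2
\]
then continues $f_1$ to the whole of $U$, holomorphically in $(x,E)$. If the outer part is free of roots, (\ref{eq:jump}) continues $f_2$ in the same way. Call the continued function $f$.

\vskip 6pt
\noindent{\bf Continuation in $E$.}
Choose a circle $c\subset U$ around $x_0$ on which the leading coefficients and the discriminants of the polynomials $Q$ do not vanish at $E=E_0$. They do not vanish on $c\times B$ either, where $B$ is a small disc centred at $E_0$. So the roots of each $Q$ form an unbranched covering of $c\times B$, and $f$ extends holomorphically from the upper half of $B$ to all of $B$, for $x\in c$. Cauchy's formula in $x$ extends $f$ to the interior of $c$, for all $E\in B$. $\square$

\section*{Appendix~2. The flux has to be rational}

For the five-point stencil, $\gamma_-$ is one of the basic cycles of the torus, so the following statement applies.

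\begin{proposition}
Let $L$ and $L_\omega$ be invertible, and let $\gamma_-$ be not homologous to zero on some component $\gR'$ of $\gR$. If $\omega$ is not a root of unity, then the transform of $L_\omega^{-1}b$ is transcendental for some finitely supported $b$.
\end{proposition}

\pf By the Riemann--Roch theorem for a flat line bundle, there is a non-zero scalar function $a$ on $\gR'$ with the following properties. It is meromorphic on either side of $\gamma_-$, and its inner value on $\gamma_-$ is $\omega$ times its outer value. It has poles only over $x=0,\infty$, and its zeros cancel all the other poles of $P$.

Choose a constant $s\in S$ with $Ps\not\equiv0$ on $\gR'$. Define $f_1$ and $f_2$ as the sums of $aPs$ over the points of $\gR'$ above $x$, for $|x|\ge1$ and $|x|\le1$ respectively. They satisfy (\ref{eq:jump}) and have poles only at $\infty$ and $0$.

The field $v=L^{-1}f_1$ decays. Both $Lv=f_1$ and $L\Omega v=f_2$ are supported in the strip; the first vanishes far to the left, and the second far to the right. By (\ref{eq:flux}), $b=L_\omega v$ is finitely supported.

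Some loop in $\gR'$ has a non-zero intersection number with $\gamma_-$. Continuation along it multiplies $Pf_1=aPs$ by a non-zero power of $\omega$. So $Pf_1$ has infinitely many branches, and neither $f_1$ nor $\hat v$ is algebraic. $\square$

\end{document}
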